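\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{Boundedly many weights suffice in the 1--2--3 problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1--2--3 problem asks how many edge weights are needed to make the weighted degrees a proper colouring. For hypergraphs it has a weak version, where no edge may be monochromatic, and a strong one, where no colour may repeat within an edge. We show that, apart from trivial obstructions, $400$ weights solve the weak version for every $r$-uniform hypergraph, whatever $r$ is. This answers a question of Kalkowski, Karo\'nski and Pfender. We also show that $2r(r-1)^2+1$ weights solve the strong version for every $r\geq 3$, which proves a conjecture of Bennett, Dudek, Frieze and Helenius.
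\end{abstract}

\maketitle

\section{Introduction}

Vertices of equal degree can often be told apart by multiplying some edges. Chartrand et al.~\cite{Chartrand} asked how large the multiplicities must be if all vertices of a graph are to receive different degrees. The local form of their question, in which only neighbours are compared, makes sense for any set system. Let $H=(V,E)$ be a finite hypergraph without repeated edges, and let $E(v)$ be the set of edges containing a vertex $v$. For a function $\omega:E\to\mathbb{R}$, the \emph{sum at $v$} is
$$\sigma_\omega(v):=\sum_{e\in E(v)}\omega(e).$$
We call $\omega$ a \emph{$k$-weighting} if its values belong to $\{1,\ldots,k\}$. Two distinct vertices are \emph{adjacent} if some edge contains both. They are \emph{twins} if they lie in exactly the same edges, in which case no weighting can distinguish them.

Karo\'nski, {\L}uczak and Thomason~\c{}\cite{KLT} conjectured that every graph with no isolated edge has a $3$-weighting in which adjacent vertices get different sums. This became known as the 1--2--3 Conjecture. The first bound independent of the degrees, namely $30$, is due to Addario-Berry et al.~\cite{ADMRT}. Building on an algorithm of Kalkowski~\cite{Kalkowski}, Kalkowski, Karo\'nski and Pfender~\cite{KKP5} reached $5$. For $d$-regular graphs, Przyby{\l}o~\cite{Przybylo} obtained $4$ in general and $3$ for $d\geq 10^8$. The conjecture was finally proved by Keusch~\cite{Keusch}.

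In hypergraphs the requirement can be read in two ways. A weighting is \emph{weak} if every edge contains two vertices with different sums, and \emph{strong} if any two adjacent vertices have different sums. Weak weightings were introduced by Kalkowski, Karo\'nski and Pfender~\cite{KKPhyper}. They proved that a weak $\max\{5,r+1\}$-weighting exists whenever all edges have between $2$ and $r$ vertices and no edge consists solely of twins. They also showed that the term $r+1$ is needed. Their examples mix very small edges with very large ones, which led them to the following.

\begin{question}[\cite{KKPhyper}]\label{WeakQuestion}
Is there an absolute constant $k$ such that every uniform hypergraph without isolated edges has a weak $k$-weighting?
\end{question}

For $3$-uniform hypergraphs they conjectured that three weights are enough. Strong weightings were studied by Bennett, Dudek, Frieze and Helenius~\cite{BDFH}, who showed that two weights suffice for almost all $r$-uniform hypergraphs, $r\geq3$. They also found twin-free examples requiring $r^2-r+1$ weights, for every $r$ such that a projective plane of order $r-1$ exists. Hence in the strong version a dependence on $r$ is unavoidable. They conjectured that nothing else matters.

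\begin{conjecture}[\cite{BDFH}]\label{StrongConjecture}
For every $r\geq 3$ there is a constant $k(r)$ such that every $r$-uniform hypergraph without twins has a strong $k(r)$-weighting.
\end{conjecture}

To our knowledge, $\max\{5,r+1\}$ has remained the best general bound in Question~\ref{WeakQuestion}, and no bound independent of the degrees has been known in Conjecture~\ref{StrongConjecture}, even for $r=3$. We settle both problems affirmatively.

\section{Main Results}

\begin{theorem}\label{StrongTh}
Let $r\geq 3$. Every hypergraph with edges of size at most $r$ has a $\left(2r(r-1)^2+1\right)$-weighting in which adjacent vertices have different sums unless they are twins.
\end{theorem}

This proves Conjecture~\ref{StrongConjecture}; for instance, $25$ weights suffice when $r=3$. If the weights may be real, while the sums must still differ by at least $1$, the same argument gives a bound which is exact whenever a projective plane of order $r-1$ exists.

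\begin{theorem}\label{RealTh}
Let $r\geq 2$. For every hypergraph $(V,E)$ with edges of size at most $r$ there is a function $y:E\to[1,r^2-r+1]$ such that $|\sigma_y(u)-\sigma_y(v)|\geq 1$ for all adjacent $u,v$ which are not twins.
\end{theorem}

In the weak version the relevant parameter turns out to be the ratio of the edge sizes.

\begin{theorem}\label{WeakTh}
Let $2\leq r_0\leq r$. Suppose that every edge of a hypergraph $H$ has between $r_0$ and $r$ vertices, and that no edge consists solely of twins. Then $H$ has a weak $400\lceil r/r_0\rceil$-weighting.
\end{theorem}

In a uniform hypergraph an edge consists solely of twins exactly when it is isolated, that is, disjoint from all other edges. Thus the answer to Question~\ref{WeakQuestion} is positive, with $k=400$. Theorem~\ref{WeakTh} is best possible up to the constant factor, see Section~\ref{SectionRemarks}.

Our proofs rest on two ideas. The first is to give the vertices auxiliary labels and let the weight of an edge depend on the sum of the labels in it. This spreads the sums so far apart that later corrections do no harm. Similar labels appear in the paper of Przyby{\l}o~\cite{Przybylo}, where they are random, which calls for large and nearly equal degrees. We choose ours by the extremal argument from Bang's solution of the plank problem~\cite{Bang}, after a rescaling in the spirit of Sinkhorn~\cite{Sinkhorn} and Ball~\cite{Ball}. (Bang's argument has been used to avoid hyperplanes in a discrete setting before, see e.g.~\cite{YY}.) Together with the rounding method of Beck and Fiala~\cite{BeckFiala}, this yields Theorems~\ref{StrongTh} and~\ref{RealTh}.

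The second idea, which we take from~\cite{Przybylo}, is to set aside a maximal independent set, and to run Kalkowski's algorithm on the other vertices with the help of supporting edges leading into that set. As in~\cite{KKPhyper}, each edge is dealt with at its second vertex. We show that such a procedure can handle all edges except those of one matching, which is known in advance. The edges of this matching are protected beforehand by the first idea, combined with an allocation argument going back to Haxell~\cite{Haxell}. This yields Theorem~\ref{WeakTh}. All tools are proved below in the form in which we need them.

We write $d(v):=|E(v)|$, and $\sigma(v)$ for the current sum at $v$ when the weighting is clear from the context. For a pair of vertices $\pi=\{u,v\}$, we denote by $S(\pi)$ the set of edges containing exactly one of $u$ and $v$. Only these edges influence $\sigma(u)-\sigma(v)$. A \emph{matching} is a set of pairwise disjoint edges.

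\section{Proofs of Theorems~\ref{StrongTh} and~\ref{RealTh}}

The next lemma is used in all three proofs. Informally, each edge has a budget $K$ to share among the pairs it can influence, and each pair can then be separated by the total amount it receives.

\begin{lemma}\label{SpreadLemma}
Let $P$ be a set of pairs of vertices of a hypergraph $(V,E)$, and let $K\geq 0$ and $\mu$ be real numbers. Suppose that numbers $p(\pi,e)\geq 0$ are given for $\pi\in P$ and $e\in E$, so that $p(\pi,e)=0$ if $e\notin S(\pi)$, and $\sum_{\pi\in P}p(\pi,e)\leq K$ for every $e\in E$. Put $g(\pi):=\sum_{e\in E}p(\pi,e)$. Then there is a function $y:E\to[\mu-K,\mu+K]$ such that
$$|\sigma_y(u)-\sigma_y(v)|\geq g(\pi)\qquad\text{for every }\pi=\{u,v\}\in P.$$
\end{lemma}

\begin{pf}
We may discard the pairs with $g(\pi)=0$, so every $S(\pi)$ is non-empty. By compactness it suffices to find, for each $\varepsilon>0$, a suitable $y$ with values in $[\mu-K-\varepsilon,\mu+K+\varepsilon]$.

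We first choose a scale for every edge. For $x\in\mathbb{R}^E$ let
$$F(x):=\sum_{\pi\in P}\Bigg(g(\pi)\ln\sum_{f\in S(\pi)}\exp(x_f)-\sum_{f\in S(\pi)}p(\pi,f)x_f\Bigg).$$
Each logarithm is at least $\max_{f\in S(\pi)}x_f$, so $F\geq 0$. Hence for $\eta>0$ the function $F(x)+\eta\|x\|_2^2$ attains its minimum at some $x$. There we have $\eta\|x\|_2^2\leq F(0)$ and
$$\|\nabla F(x)\|_2=2\eta\|x\|_2\leq 2\sqrt{\eta F(0)}.$$
Fix $\eta$ so small that the right-hand side is at most $\varepsilon$, and set
$$t_e:=\exp(x_e),\qquad \theta_\pi:=\frac{g(\pi)}{\sum_{f\in S(\pi)}t_f}>0.$$
The inequality $\partial F/\partial x_e\leq\varepsilon$ now gives, for every $e\in E$,
\begin{equation}\label{LoadBound}
t_e\sum_{\pi:\,e\in S(\pi)}\theta_\pi\;\leq\;\sum_{\pi\in P}p(\pi,e)+\varepsilon\;\leq\;K+\varepsilon.
\end{equation}

Next we define the vertex labels. Name the vertices of each pair $\pi$ as $u_\pi$ and $v_\pi$. Let $a_\pi(e)$ equal $1$ for $e\in E(u_\pi)\smallsetminus E(v_\pi)$, $-1$ for $e\in E(v_\pi)\smallsetminus E(u_\pi)$, and $0$ otherwise. Given signs $\xi\in\{-1,1\}^P$, put
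$$c(v):=\sum_{\pi:\,u_\pi=v}\xi_\pi\theta_\pi-\sum_{\pi:\,v_\pi=v}\xi_\pi\theta_\pi,\qquad
z(e):=\sum_{v\in e}c(v)=\sum_{\pi\in P}\xi_\pi\theta_\pi a_\pi(e),$$
and $y(e):=\mu+t_ez(e)$. By~(\ref{LoadBound}), $|y(e)-\mu|\leq K+\varepsilon$ for any choice of signs. Writing $h_\pi:=\mu\,(d(u_\pi)-d(v_\pi))$, we have
$$\sigma_y(u_\pi)-\sigma_y(v_\pi)=h_\pi+\sum_{e\in E}a_\pi(e)t_ez(e).$$
Choose the signs so as to maximise
$$\Phi(\xi):=\frac12\sum_{e\in E}t_ez(e)^2+\sum_{\pi\in P}\xi_\pi\theta_\pi h_\pi.$$
Reversing a single sign $\xi_\pi$ replaces $z$ with $z-2\xi_\pi\theta_\pi a_\pi$, and so changes $\Phi$ by
$$2\theta_\pi^2\sum_{e\in S(\pi)}t_e-2\xi_\pi\theta_\pi\Big(h_\pi+\sum_{e\in E}a_\pi(e)t_ez(e)\Big)
=2\theta_\pi\Big(g(\pi)-\xi_\pi\big(\sigma_y(u_\pi)-\sigma_y(v_\pi)\big)\Big).$$
This change is not positive. Therefore $\xi_\pi(\sigma_y(u_\pi)-\sigma_y(v_\pi))\geq g(\pi)$ for every $\pi\in P$.
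\qed
\end{pf}

We also need a version of the Beck--Fiala theorem~\cite{BeckFiala}.

\begin{lemma}\label{RoundLemma}
Let $r\geq 3$, let $(V,E)$ be a hypergraph with edges of size at most $r$, and let $y:E\to\mathbb{R}$. Then there is a function $\omega$ with $\omega(e)\in\{\lfloor y(e)\rfloor,\lceil y(e)\rceil\}$ for all $e\in E$, and $|\sigma_\omega(v)-\sigma_y(v)|<r-1$ for all $v\in V$.
\end{lemma}

\begin{pf}
Start with $\omega=y$. Call an edge \emph{floating} if its current weight is not an integer, and call a vertex \emph{active} if it lies in at least $r$ floating edges. Only floating edges will be changed.

Suppose that there are fewer active vertices than floating edges. Then some non-zero function supported on the floating edges has sum zero at every active vertex. Add to $\omega$ the least positive multiple of it which makes some floating weight an integer. Repeat this step as long as it applies.

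If floating edges remain at the end, then there are at least as many active vertices as floating edges. Each floating edge has at most $r$ vertices, so each active vertex lies in exactly $r$ floating edges. Round all floating weights to a nearest integer. The sums at the active vertices change now for the first time, and by at most $r/2<r-1$.

Any other vertex keeps its original sum until the first moment at which it is not active. At that moment it lies in at most $r-1$ floating edges, and each of these later moves by less than $1$ in total.
\qed
\end{pf}

Let now $H=(V,E)$ have edges of size at most $r$. Let $P$ be the set of pairs $\{u,v\}$ of adjacent vertices such that neither of $E(u)$, $E(v)$ contains the other.

\begin{claim}\label{ClaimGap}
For every $g>0$ there is a function $y:E\to[1,1+gr(r-1)]$ such that $|\sigma_y(u)-\sigma_y(v)|\geq g$ for every $\{u,v\}\in P$.
\end{claim}

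\begin{pf}
For each vertex $u$ arrange the edges of $E(u)$ in a cyclic order. If $\{u,v\}\in P$, then some of these edges contain $v$ and some do not. We may thus choose an edge $f(u,v)\in E(u)$ which does not contain $v$, but whose predecessor in this cyclic order does.

For a fixed edge $f$ and a fixed $u\in f$, the equality $f(u,v)=f$ forces $v$ to lie in one particular edge through $u$, so it holds for at most $r-1$ vertices $v$. Consequently each edge equals $f(u,v)$ for at most $r(r-1)$ ordered pairs $(u,v)$.

For $\pi=\{u,v\}\in P$ set $p(\pi,e):=g/2$ if $e$ is one of the two distinct edges $f(u,v)$, $f(v,u)$, and $p(\pi,e):=0$ otherwise. Now apply Lemma~\ref{SpreadLemma} with $K=gr(r-1)/2$ and $\mu=K+1$.
\qed
\end{pf}

If $u,v$ are adjacent, are not twins and do not form a pair of $P$, then one of $E(u)$, $E(v)$ is a proper subset of the other. Their sums then differ by at least $1$ whenever all weights are at least $1$. Hence Claim~\ref{ClaimGap} with $g=1$ proves Theorem~\ref{RealTh}.

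For Theorem~\ref{StrongTh} take $g=2(r-1)$ and round $y$ by Lemma~\ref{RoundLemma}. The result is a $\left(2r(r-1)^2+1\right)$-weighting. Each sum moves by less than $g/2$, so all pairs in $P$ remain distinguished, and the other pairs are distinguished as above.
\qed

\section{Proof of Theorem~\ref{WeakTh}}

\subsection{Tools}

Besides Lemma~\ref{SpreadLemma}, we use the following allocation lemma. Its proof adapts the alternating tree argument of Haxell~\cite{Haxell}, in the form given to it by Asadpour, Feige and Saberi~\cite{AFS}, to demands of different sizes.

\begin{lemma}\label{AllocationLemma}
Let $\rho$ and $r_0$ be positive integers and let $J$ be a finite set. For each $j\in J$, let $k_j$ be a positive integer, and let $\mathcal{C}_j$ be a finite list of at least $r_0$ sets, each of size $4\rho k_j$. Suppose that every element belongs to at most $\rho r_0$ of all the listed sets, counted with repetitions. Then there are pairwise disjoint sets $B_j$, $j\in J$, such that $B_j$ is a $k_j$-element subset of a member of $\mathcal{C}_j$.
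\end{lemma}

\begin{pf}
Call such sets $B_j$ \emph{bundles}. Suppose that the lemma fails. Then there are $J'\subset J$ and $j_0\in J\smallsetminus J'$ such that disjoint bundles exist for $J'$, but not for $J'\cup\{j_0\}$.

A \emph{state} consists of disjoint bundles $B_j$, $j\in J'$, and a sequence $(j_1,A_1),\ldots,(j_t,A_t)$, $t\geq 0$, subject to the following conditions, where $Y_i:=\{j\in J':B_j\cap A_i\neq\emptyset\}$:
\begin{itemize}
\item[(i)] $j_i\in\{j_0\}\cup Y_1\cup\dots\cup Y_{i-1}$, and $A_i$ is a $2k_{j_i}$-element subset of a member of $\mathcal{C}_{j_i}$;
\item[(ii)] $A_i$ is disjoint from $A_1,\ldots,A_{i-1}$, and from every $B_j$ with $j\in Y_1\cup\dots\cup Y_{i-1}$.
\end{itemize}
By (ii), the sets $Y_i$ are pairwise disjoint and there are finitely many states. Choose a state whose \emph{signature} $(|Y_1|,\ldots,|Y_t|,\infty)$ is lexicographically least. Call an element \emph{free} if it belongs to no bundle.

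We claim that each $A_l$ has fewer than $k_{j_l}$ free elements. Suppose otherwise. If $j_l=j_0$, these elements provide a bundle for $j_0$, which is impossible. So $j_l\in Y_i$ for some $i<l$. Replace the bundle of $j_l$ with $k_{j_l}$ free elements of $A_l$, and keep only the first $i$ terms of the sequence. The new bundle is disjoint from $A_1,\ldots,A_i$. Hence we obtain a state in which $Y_1,\ldots,Y_{i-1}$ are unchanged and $Y_i$ has lost $j_l$. Its signature is smaller, a contradiction.

Thus in each $A_l$ the free elements are outnumbered by the remaining ones, and these lie in the bundles $B_j$ with $j\in Y_l$. Let $Y:=Y_1\cup\dots\cup Y_t$, and let $U$ be the union of all the sets $A_l$ and all the bundles $B_j$ with $j\in Y$. It follows that
$$|U|\leq 2\sum_{j\in Y}k_j.$$
If we had $|C\cap U|>2\rho k_j$ for all $j\in Y\cup\{j_0\}$ and all $C\in\mathcal{C}_j$, then summing over these sets would give $\rho r_0|U|>2\rho r_0\sum_{j\in Y}k_j$, which is false. So some $j\in Y\cup\{j_0\}$ and $C\in\mathcal{C}_j$ satisfy $|C\smallsetminus U|\geq 2\rho k_j\geq 2k_j$. We may now append the term $(j,A)$, with $A$ a $2k_j$-element subset of $C\smallsetminus U$. This again lowers the signature, a contradiction.
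\qed
\end{pf}

\subsection{Vertex and edge partitions}\label{SubsectionPartitions}

Let $H=(V,E)$ be as in Theorem~\ref{WeakTh}, and put $\rho:=\lceil r/r_0\rceil$. We call an edge \emph{monochromatic} if all its vertices have the same sum.

Choose an inclusion-minimal set $R\subseteq V$ which meets every edge; equivalently, $V\smallsetminus R$ is a maximal set containing no edge. Let $E'$ be the set of edges with exactly one vertex in $R$, called the \emph{head} of the edge, and let $E'':=E\smallsetminus E'$. By minimality, every $v\in R$ is the head of some edge. We fix one such edge $e_v$ and, following~\cite{Przybylo}, call it the \emph{supporting edge} of $v$.

We next remove edges from $E'$ in rounds. In round $i$ we choose a vertex $u_i\notin R$ which lies in two remaining edges $f_i$, $f'_i$ with different heads, and we remove all remaining edges that contain $u_i$. When no such vertex exists we stop, and denote the set of remaining edges by $E^*$. By the stopping rule:
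\begin{equation}\label{DisjointHeads}
\text{edges of $E^*$ with different heads are disjoint.}
\end{equation}
For every $v\in R$ which is the head of some edge of $E^*$, let $m_v$ be an edge of least size among the edges of $E^*$ with head $v$. By~(\ref{DisjointHeads}), the set $M$ of all the edges $m_v$ is a matching. None of these choices depends on any weights.

\subsection{Initial weighting}

Call an edge $e\in M$ \emph{unbalanced} if it contains vertices $u,v$ which are not twins and satisfy
\begin{equation}\label{Unbalanced}
|E(v)\smallsetminus E(u)|\geq 2|E(u)\smallsetminus E(v)|.
\end{equation}
Such edges will need no attention. Let $M'$ be the set of the other edges of $M$. If $u,v$ lie in an edge of $M'$ and are not twins, then~(\ref{Unbalanced}) fails for both orders of $u$ and $v$. Hence
\begin{equation}\label{Balanced}
E(u)\smallsetminus E(v)\neq\emptyset,\qquad E(v)\smallsetminus E(u)\neq\emptyset,\qquad |S(\{u,v\})|\leq 3|E(u)\smallsetminus E(v)|.
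\end{equation}

\begin{claim}\label{ClaimMatching}
There is a function $y:E\to[204\rho,396\rho]$ such that every $e\in M'$ contains a pair $\pi_e=\{u,v\}$ of vertices which are not twins and satisfy
\begin{equation}\label{LargeGap}
|\sigma_y(u)-\sigma_y(v)|\geq 4|S(\pi_e)|.
\end{equation}
\end{claim}

\begin{pf}
For $e\in M'$ define
$$k_e:=\min_{u\in e}\,\max_{v\in e}\,|E(u)\smallsetminus E(v)|.$$
Since $e$ does not consist solely of twins, (\ref{Balanced}) gives $k_e\geq 1$. Let $u_0\in e$ attain the minimum. By~(\ref{Balanced}), for every $v\in e$ the symmetric difference of $E(u_0)$ and $E(v)$ has at most $3k_e$ elements. By the triangle inequality,
\begin{equation}\label{Diameter}
|S(\pi)|\leq 6k_e\qquad\text{for every pair }\pi\subseteq e.
\end{equation}

For each $u\in e$ choose a vertex $u'\in e$ and a set $C_u\subseteq E(u)\smallsetminus E(u')$ with $|C_u|=k_e$. Let $\mathcal{C}_e$ be the list of the sets $C_u\times\{1,\ldots,4\rho\}$, $u\in e$. It has at least $r_0$ members, each of size $4\rho k_e$. An edge $f$ can belong to $C_u$ only if $u\in f$, and each vertex $u$ lies in at most one edge of $M'$. So every element $(f,i)$ belongs to at most $|f|\leq\rho r_0$ of the listed sets.

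By Lemma~\ref{AllocationLemma} there are pairwise disjoint sets $B_e$, $e\in M'$, such that $|B_e|=k_e$ and $B_e\subseteq C_u\times\{1,\ldots,4\rho\}$ for some $u\in e$. For this $u$ put $\pi_e:=\{u,u'\}$. The vertices $u,u'$ are not twins, and $C_u\subseteq S(\pi_e)$. Set
$$p(\pi_e,f):=24\,\big|\{i:(f,i)\in B_e\}\big|.$$
As the sets $B_e$ are disjoint, $\sum_{e\in M'}p(\pi_e,f)\leq 96\rho$ for every $f\in E$. Moreover, by~(\ref{Diameter}),
$$\sum_{f\in E}p(\pi_e,f)=24k_e\geq 4|S(\pi_e)|.$$
The claim follows from Lemma~\ref{SpreadLemma} with $K=96\rho$ and $\mu=300\rho$.
\qed
\end{pf}

We define the initial weighting by $\omega_0(e):=\lfloor y(e)\rfloor-2$. The final one will have the form $\omega=\omega_0+x$, where
\begin{equation}\label{CorrectionRange}
x(e)\in\{-1,0,\ldots,6\}\qquad\text{for every }e\in E.
\end{equation}
In the next two subsections we construct the correction $x$ so that no edge outside $M$ is monochromatic. All sums there refer to the current value of $\omega_0+x$. We use nothing about $\omega_0$ except that it is integer-valued.

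\subsection{Setting sums in $R$}\label{SubsectionR}

Put $x(e):=3$ for $e\in E''$, and $x(e):=0$ for every $e\in E'$ which is not a supporting edge. For each $v\in R$ choose $x(e_v)\in\{0,1,2\}$ so that $\sigma(v)\equiv 0\pmod 3$. These choices do not interfere, because $e_v\cap R=\{v\}$. We say that $e_v$ is \emph{low} when $x(e_v)\in\{0,1,2\}$, and \emph{high} when $x(e_v)\in\{3,4,5\}$.

Order the vertices of $R$ as $v_1,\ldots,v_n$. For $i<j$, call $v_i$ a \emph{backward neighbour} of $v_j$ if $v_i$ and $v_j$ are the first two vertices of $e\cap R$ for some $e\in E''$. For every such pair fix one such edge $e_{ij}$. Different pairs receive different edges.

We process $v_1,\ldots,v_n$ in turn. While processing $v_j$, for each of its backward neighbours $v_i$ we may perform the following \emph{switch}, at most once:
\begin{itemize}
\item if $e_{v_i}$ is low, add $3$ to $x(e_{v_i})$ and subtract $3$ from $x(e_{ij})$;
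\item if $e_{v_i}$ is high, subtract $3$ from $x(e_{v_i})$ and add $3$ to $x(e_{ij})$.
\end{itemize}
The only vertex among $v_1,\ldots,v_{j-1}$ which lies in $e_{ij}$ or in $e_{v_i}$ is $v_i$, and it lies in both. So a switch preserves the sums at $v_1,\ldots,v_{j-1}$. It also preserves all sums modulo $3$, and it changes $\sigma(v_j)$ by $3$ or by $-3$.

If $v_j$ has $b$ backward neighbours, then the $b$ switches can be used independently of one another, and they offer $b+1$ different values of $\sigma(v_j)$. We choose a value which differs from the sums at all $b$ backward neighbours.

For $v\in R$, let $s(v)$ be the sum at $v$ after $v_n$ has been processed. At this point:
\begin{itemize}
\item[(a)] $s(v)\equiv 0\pmod 3$ for every $v\in R$;
\item[(b)] every edge of $E''$ contains vertices $v,v'\in R$ with $s(v)\neq s(v')$;
\item[(c)] $x(e)\in\{0,3,6\}$ for $e\in E''$, and $x(e)\in\{0,\ldots,5\}$ for $e\in E'$.
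\end{itemize}

\subsection{Setting sums outside $R$}\label{SubsectionOutside}

From now on we change only weights of edges in $E'$, and we keep
\begin{equation}\label{Window}
\sigma(v)\in\{s(v),s(v)+1\}\qquad\text{for every }v\in R.
\end{equation}
By (a) and (b), this guarantees that no edge of $E''$ is monochromatic.

We first process the vertices $u_1,u_2,\ldots$ from Subsection~\ref{SubsectionPartitions}, in this order. Consider $u_i$ and the edges $f_i$, $f'_i$. Without violating~(\ref{Window}), either of these edges may have its weight increased by $1$ if its head $v$ has sum $s(v)$, and decreased by $1$ if $v$ has sum $s(v)+1$. The two heads are different, so the two changes are available independently. They let $\sigma(u_i)$ take three consecutive values, and we choose the one with
$$\sigma(u_i)\equiv 2\pmod 3.$$
All edges of $E'$ containing $u_i$ have been removed by the end of round $i$. Therefore $\sigma(u_i)$ is not affected when later vertices $u_j$ are processed, and no edge is changed twice. Every edge of $E'\smallsetminus E^*$ contains some $u_i$, while by (a) and~(\ref{Window}) its head has sum congruent to $0$ or $1$ modulo $3$. Hence no such edge is monochromatic.

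It remains to treat $E^*\smallsetminus M$. We shall change only edges of $E^*$, which contain no $u_i$ and have not been changed in the previous paragraph. By~(\ref{DisjointHeads}) we may consider each head $v$ separately. Declare all edges of $E^*$ with head $v$, other than $m_v$, to be \emph{open}. As long as there is an open edge $e$, proceed as follows.
\begin{itemize}
\item[$(1^\circ)$] Choose $u\in e\smallsetminus m_v$. Such a vertex exists because $e\neq m_v$ and $|e|\geq|m_v|$.
\item[$(2^\circ)$] If $\sigma(u)=\sigma(v)$, add $\delta$ to $x(m_v)$ and subtract $\delta$ from $x(e)$. Here $\delta$ takes the values $1,-1,1,-1,\ldots$ on successive changes made for the head $v$.
\item[$(3^\circ)$] Close all open edges containing $u$.
\end{itemize}
Step $(2^\circ)$ preserves every sum in $R$, and after it we have $\sigma(u)\neq\sigma(v)$. The edges changed later do not contain $u$, so this inequality persists. Each edge closed in $(3^\circ)$ contains both $u$ and $v$, and hence is not monochromatic at the end.

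In this subsection each edge of $E'\smallsetminus M$ has been changed at most once, by $1$ or $-1$, and each edge of $M$ by $0$ or $1$ in total. Together with (c), this gives~(\ref{CorrectionRange}).

\subsection{Final calculations}

Let $\omega=\omega_0+x$ be the weighting obtained. No edge outside $M$ is monochromatic. By~(\ref{CorrectionRange}), for every $f\in E$ we have $\lfloor y(f)\rfloor-3\leq\omega(f)\leq\lfloor y(f)\rfloor+4$, and so
\begin{equation}\label{Deviation}
-4<\omega(f)-y(f)\leq 4.
\end{equation}
Since $y(f)\in[204\rho,396\rho]$, it follows that $200\rho<\omega(f)\leq 400\rho$. In particular, $\omega$ is a $400\rho$-weighting.

Suppose that $e\in M$ is unbalanced, with $u,v$ as in~(\ref{Unbalanced}). As $u,v$ are not twins, $E(v)\smallsetminus E(u)$ is non-empty. Thus
$$\sigma_\omega(v)-\sigma_\omega(u)>200\rho\,|E(v)\smallsetminus E(u)|-400\rho\,|E(u)\smallsetminus E(v)|\geq 0.$$

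Finally, let $e\in M'$ and $\pi_e=\{u,v\}$. By~(\ref{Balanced}), both $E(u)\smallsetminus E(v)$ and $E(v)\smallsetminus E(u)$ are non-empty, so~(\ref{Deviation}) implies the strict inequality
$$\Big|\big(\sigma_\omega(u)-\sigma_\omega(v)\big)-\big(\sigma_y(u)-\sigma_y(v)\big)\Big|<4|S(\pi_e)|.$$
By~(\ref{LargeGap}) we conclude that $\sigma_\omega(u)\neq\sigma_\omega(v)$. Hence no edge of $H$ is monochromatic, and Theorem~\ref{WeakTh} is proved.
\qed

\section{Concluding Remarks}\label{SectionRemarks}

The example from~\cite{BDFH} shows that Theorem~\ref{RealTh} is sharp. Take a projective plane of order $r-1$. Let the vertices be its incident point--line pairs, and for every point and every line form an edge from the $r$ pairs containing it. If points $p,p'$ lie on a line $\ell$, then the sums at the adjacent vertices $(p,\ell)$ and $(p',\ell)$ differ by the difference of the weights of the edges of $p$ and $p'$. So $r^2-r+1$ weights must be pairwise at least $1$ apart.

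Similarly, the ratio $r/r_0$ in Theorem~\ref{WeakTh} cannot be avoided, as a blow-up of the construction from~\cite{KKPhyper} shows. Let $r>r_0$, $q:=\lceil r_0/2\rceil$ and $t:=\lfloor r/q\rfloor\geq 2$. For all distinct $i,j\in\{0,\ldots,t\}$ take pairwise disjoint $q$-element sets $V_{ij}$. Let the edges be the sets $V_{ij}\cup V_{ji}$ and the sets $\bigcup_{j\neq i}V_{ij}$. This hypergraph satisfies the assumptions of Theorem~\ref{WeakTh}. In any weak weighting the $t+1>r/r_0$ edges of the second kind have different weights.

We have not determined the optimal number of integer weights in either version. In Theorem~\ref{StrongTh}, the whole factor of about $2r$ between our bound and $r^2-r+1$ comes from rounding. An error of order $\sqrt r$ in Lemma~\ref{RoundLemma} would give $O(r^{5/2})$ weights with no other change in the proof. In view of Theorem~\ref{RealTh}, it is natural to ask whether $r^2-r+1$ integer weights always suffice; for $r=2$ this is Keusch's theorem.

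The constant $400$ has not been optimised, and the conjecture from~\cite{KKPhyper} that three weights suffice for weak weightings of $3$-uniform hypergraphs is not resolved here. Most of our constant is spent on the matching $M$. Indeed, taking $\omega_0\equiv 2$ in Subsections~\ref{SubsectionR} and~\ref{SubsectionOutside} shows that every hypergraph with edges of size at least $2$ has an $8$-weighting whose monochromatic edges are pairwise disjoint.

\end{document}
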